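\documentclass[11pt]{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=2.4cm,right=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[theorem]

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pk}{\mathcal{P}_{\varepsilon}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cst}{\mathrm{Cst}}

\title{\textsc{Adam, Eve and the Product of their Degrees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Contat, Curien, Lacroix, Lasalle \& Rivoirard \cite{CCLLR} proved that the first vertex (Adam) of an unlabeled Barab\'asi--Albert tree can be confined to a set of $\eps^{-1+o(1)}$ vertices with probability $1-\eps^{1+o(1)}$, at all times simultaneously. We give a short and elementary proof of their theorem, with powers of $\log(1/\eps)$ in place of the factors $\eps^{o(1)}$. Our set consists of the endpoints of the edges whose two degrees have a large product. The only probabilistic tool is the maximal inequality for positive supermartingales.
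\end{abstract}

\section*{Introduction}

The Barab\'asi--Albert tree process $(\T(n):n\geq 1)$, introduced in \cite{BA}, is defined as follows. The tree $\T(n)$ has vertex set $\{1,\dots,n\}$, and $d_i(n)$ stands for the degree of $i$ in $\T(n)$. Thus $\T(1)$ is a single vertex, and $\T(2)$ is the edge joining vertex $1$ (Adam) to vertex $2$ (Eve). For $n\geq 2$, given the past, the new vertex $n+1$ is joined to one vertex of $\T(n)$, which is $i$ with probability
\[
\frac{d_i(n)}{2(n-1)}.
\]
A general account of preferential attachment can be found in \cite[Chapter 8]{vdH}.

\paragraph{Looking for Adam.}
An observer who sees $\T(n)$ with its labels erased is asked for a short list of vertices that misses Adam with probability at most $\eps$. Bubeck, Devroye \& Lugosi \cite{BDL} showed that the length of the list can be chosen independently of $n$, but has to be at least of order $\eps^{-1}$. Banerjee \& Huang \cite{BH} proved that the $\eps^{-2+o(1)}$ vertices of highest degree suffice. The optimal exponent $-1$ was then reached by Contat, Curien, Lacroix, Lasalle \& Rivoirard \cite{CCLLR}, whose idea was to search for the edge between Adam and Eve rather than for Adam alone. The purpose of this note is to give a simpler proof of their result, in a slightly sharper form.

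\begin{theorem}\label{thm:main}
For $\eps\in(0,1)$, let $\Pk(n)$ be the set of vertices defined in \eqref{eq:packet} below, which is determined by $\T(n)$ without its labels. There is a universal constant $C$ such that, for every $\eps\in(0,1/\mathrm e)$,
\[
\P\Big(\sup_{n\geq 1}|\Pk(n)|\leq C\eps^{-1}\log^4(1/\eps)\ \text{ and }\ 1\in\Pk(n)\text{ for all }n\geq 1\Big)\geq 1-4\eps\log^2(1/\eps).
\]
In particular, for every fixed $\eta\in(0,1)$ and all small enough $\eps$,
\begin{equation}\label{eq:original}
\P\Big(\sup_{n\geq 1}|\Pk(n)|\leq \eps^{-1-\eta}\ \text{ and }\ 1\in\Pk(n)\text{ for all }n\geq 1\Big)\geq 1-\eps^{1-\eta}.
\end{equation}
\end{theorem}

The existence of label-free sets satisfying \eqref{eq:original}, for $\eta\in(0,1/8)$, is Theorem 1 of \cite{CCLLR}. The proof given there lets $n\to\infty$, estimates the limit degrees through their explicit laws due to Pek\"oz, R\"ollin \& Ross \cite{PRR}, and comes back to finite $n$ by two stopping time arguments. The size of the output is then controlled by a Poisson domination and Bennett's inequality.

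We keep from \cite{CCLLR} the idea of selecting edges by their degrees, the division of the proof into two propositions, and the use of a uniform upper bound on the degrees. The steps just listed are replaced by two observations. First, if edges are selected by the \emph{plain product} of their two degrees, then both the lower bound needed for Adam and Eve and the upper bound needed for all vertices come directly from one family of supermartingales, with a negative exponent in the first case and a positive one in the second. Up to normalization, these are the classical martingales of M\'ori \cite{Mori}, see also \cite[Chapter 8]{vdH}. Second, once the degrees are bounded at all times, counting the selected edges is a \emph{deterministic} matter, since the children of $i$ born by time $t$ number at most $d_i(t)$.

The only result used without proof is the maximal inequality of Ville and Doob: a positive supermartingale $(X_n:n\geq n_0)$ satisfies
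\begin{equation}\label{eq:ville}
\P\big(X_n\geq x\text{ for some }n\geq n_0\big)\leq \frac{\E[X_{n_0}]}{x},\qquad x>0.
\end{equation}

\section{The packet of heavy edges}

Let $\eps\in(0,1)$ and $n\geq 2$. We call an edge $\{i,j\}$ of $\T(n)$ \emph{heavy at time $n$} if
\[
d_i(n)\,d_j(n)>\eps\,(n-1).
\]
Borrowing the terminology of \cite{CCLLR}, we define the \emph{packet} by
\begin{equation}\label{eq:packet}
\Pk(n):=\big\{\text{endpoints of the edges that are heavy at time }n\big\},
\end{equation}
and we let $\Pk(1)$ consist of the only vertex of $\T(1)$. This rule involves only the degrees and the number of edges, so it does not use the labels. It differs from the rule of \cite{CCLLR}, in which one of the two degrees is squared.

Here is an informal reason for this choice. The degree $d_i(n)$ is typically of order $\sqrt{n/i}$, so an edge $\{i,j\}$ with $i<j$ should be heavy when $ij\lesssim\eps^{-2}$. For given $i$, such edges are all present at time $\eps^{-2}/i$, when $i$ has degree of order $\eps^{-1}/i$. Summing over $i$ suggests that there are about $\eps^{-1}\log(1/\eps)$ heavy edges.

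From now on we assume that $\eps<1/\mathrm e$ and we write
\[
L:=\log(1/\eps)>1.
\]
The symbol $\Cst$ stands for a positive universal constant, not necessarily the same at each occurrence.

\section{Adam stays in $\Pk(n)$ with high probability}

We begin with the half of Theorem \ref{thm:main} that concerns Adam.

\begin{proposition}[Adam stays in the packet]\label{prop:adam}
We have
\[
\P\big(1\in\Pk(n)\text{ for all }n\geq 1\big)\geq 1-\mathrm e\,\eps L^2.
\]
\end{proposition}

\subsection{Supermartingales for the joint degrees}

For a real $p>-1$ and an integer $k\geq 1$, the following positive quantity will serve as a substitute for $k^p$:
\[
\varphi_p(k):=\prod_{\ell=1}^{k-1}\Big(1+\frac p\ell\Big),\qquad\text{so that }\varphi_p(1)=1.
\]

\begin{lemma}[After M\'ori \cite{Mori}]\label{lem:super}
Let $I$ be a finite nonempty set of labels, let $p>-1$, and suppose that $r:=p|I|/2$ does not lie in $(0,1)$. Then
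\[
X_n:=(n-1)^{-r}\prod_{i\in I}\varphi_p\big(d_i(n)\big),\qquad n\geq \max(I\cup\{2\}),
\]
is a positive supermartingale for the filtration generated by the trees.
\end{lemma}

\begin{proof}
If vertex $n+1$ is joined to some $i\in I$, the product over $I$ gets multiplied by $1+p/d_i(n)$. Otherwise it does not change. Given the past, it is therefore multiplied on average by
\[
1+\sum_{i\in I}\frac{d_i(n)}{2(n-1)}\cdot\frac{p}{d_i(n)}=1+\frac r{n-1}\leq\Big(\frac n{n-1}\Big)^r,
\]
where the inequality holds because $x\mapsto x^r$ is convex on $(0,\infty)$. The factor $(n-1)^{-r}$ gets divided by exactly $(n/(n-1))^r$.
\end{proof}

\subsection{The first edge stays heavy}

\begin{proof}[Proof of Proposition \ref{prop:adam}]
Let $s\in(0,1)$. By concavity, $1-s/\ell\geq(1-1/\ell)^s$. Using this for $\ell\geq 2$ and telescoping, we get $\varphi_{-s}(k)\geq(1-s)(k-1)^{-s}$ for $k\geq 2$. Hence $\varphi_{-s}(k)\geq(1-s)k^{-s}$ for all $k\geq 1$. The supermartingale of Lemma \ref{lem:super} with $I=\{1,2\}$ and $p=r=-s$ thus satisfies
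\[
X_2=1\qquad\text{and}\qquad X_n\geq(1-s)^2\Big(\frac{n-1}{d_1(n)\,d_2(n)}\Big)^s.
\]
If Adam is outside $\Pk(n)$, then $n\geq 2$ and the edge $\{1,2\}$ is not heavy at time $n$, so that $X_n\geq(1-s)^2\eps^{-s}$. By \eqref{eq:ville}, the probability that this ever happens is at most $\eps^s/(1-s)^2$. For $s=1-1/L$, this bound equals $\mathrm e\,\eps L^2$.
\end{proof}

\section{The packet has at most $\eps^{-1+o(1)}$ vertices}

It remains to establish the following bound. Since $\mathrm e\,\eps L^2+2\eps^2\leq 4\eps L^2$, Theorem \ref{thm:main} follows from it and from Proposition \ref{prop:adam}.

\begin{proposition}[The packet stays small]\label{prop:size}
There is a universal constant $C$ such that
\[
\P\Big(\sup_{n\geq 1}|\Pk(n)|\leq C\eps^{-1}L^4\Big)\geq 1-2\eps^2.
\]
\end{proposition}

\subsection{A bound on all degrees at all times}

\begin{lemma}[Envelope for the degrees]\label{lem:envelope}
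With probability at least $1-2\eps^2$,
\begin{equation}\label{eq:envelope}
d_i(n)\leq 12\log(i/\eps)\sqrt{n/i}\qquad\text{for all }1\leq i\leq n.
\end{equation}
\end{lemma}

\begin{proof}
Fix $i\geq 1$ and let $q:=\lceil 2\log(i/\eps)\rceil$, so that $2\leq q\leq 3\log(i/\eps)$. For all $k\geq 1$,
\[
\varphi_q(k)=\frac{k(k+1)\cdots(k+q-1)}{q!}\geq\Big(\frac kq\Big)^q.
\]
Apply Lemma \ref{lem:super} with $I=\{i\}$, $p=q$ and $r=q/2\geq 1$. At the starting time $n_0=\max(i,2)$ we have $d_i(n_0)=1$ and $n_0-1\geq i/2$. Therefore
\[
X_{n_0}\leq(2/i)^{q/2}\qquad\text{and}\qquad X_n\geq\Big(\frac{d_i(n)}{q\sqrt n}\Big)^q.
\]
If \eqref{eq:envelope} fails for $i$ at time $n$, then $n\geq n_0$ and $d_i(n)>4q\sqrt{n/i}$, so that $X_n\geq(16/i)^{q/2}$. By \eqref{eq:ville}, the probability that this ever happens is at most $8^{-q/2}\leq\mathrm e^{-q}\leq(\eps/i)^2$. We conclude by summing over $i\geq 1$.
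\end{proof}

\subsection{Counting the heavy edges}

\begin{proof}[Proof of Proposition \ref{prop:size}]
Assume that \eqref{eq:envelope} holds. The rest of the argument is deterministic.

Let $\{i,j\}$, with $i<j$, be an edge that is heavy at some time $n\geq 2$. Then
\[
\frac{\eps n}2\leq\eps(n-1)<d_i(n)\,d_j(n)\leq 144\log^2(ij/\eps)\,\frac n{\sqrt{ij}},
\]
and hence
\begin{equation}\label{eq:ij}
\sqrt{ij}\leq 288\,\eps^{-1}\log^2(ij/\eps).
\end{equation}
Since $\log^2y\leq\Cst\cdot y^{1/4}$ for $y\geq 1$, this forces $ij\leq\Cst\cdot\eps^{-5}$, and so $\log(ij/\eps)\leq\Cst\cdot L$. Inserting the last bound in \eqref{eq:ij}, we obtain
\[
ij\leq M:=C_0\,\eps^{-2}L^4
\]
for a universal constant $C_0\geq 1$.

In particular $i\leq\sqrt M$ and $j\leq M/i$, so our edge is one of the $d_i(\lfloor M/i\rfloor)$ edges incident to $i$ in $\T(\lfloor M/i\rfloor)$. Using \eqref{eq:envelope} once more, the number of edges that are ever heavy is at most
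\[
\sum_{1\leq i\leq\sqrt M}d_i\big(\lfloor M/i\rfloor\big)\leq 12\log(M/\eps)\sum_{1\leq i\leq\sqrt M}\frac{\sqrt M}{i}\leq\Cst\cdot L^2\sqrt M\leq\Cst\cdot\eps^{-1}L^4.
\]
Each of them contributes at most two vertices to $\Pk(n)$, and $|\Pk(1)|=1$. This proves Proposition \ref{prop:size}, and with it Theorem \ref{thm:main}.
\end{proof}

\end{document}
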